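\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Cpct}{Cap}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\dist}{d}

\begin{document}

\title{Julia Sets of Orthogonal Polynomials\\ via Normal Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Christiansen, Henriksen, Pedersen and Petersen on the limits of the Julia sets of the orthonormal polynomials of a measure in the plane. Bessel's inequality and Montel's theorems take the place of $n$-th root asymptotics and Green's functions. The proof applies to every probability measure with compact infinite support, and it shows that the Julia sets approach the whole outer boundary of the support, with no exceptional set.
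\end{abstract}

\section{Introduction and main results}
\label{sec:1}

This paper concerns the dynamics of the orthonormal polynomials
\[
P_n(z)=\ga_n z^n+\cdots,\qquad \ga_n>0,
\]
of a Borel probability measure $\mu$ whose support $S\subset\C$ is compact and infinite. Christiansen, Henriksen, Pedersen and Petersen \cite{CHPP} showed that, for large $n$, the Julia set of $P_n$ reflects the shape of $S$. Our aim is to derive their theorem directly from the orthogonality relations. We take from the literature only textbook facts on normal families and logarithmic capacity, for which we refer to \cite{Milnor} and \cite{Ransford}.

Write $\Om$ for the unbounded component of $\C\sm S$, and put
\[
K=\C\sm\Om,\qquad J=\partial\Om\subseteq S.
\]
The convex hull of $K$ is $\Co(K)$, and $\Cpct$ stands for logarithmic capacity. For $n\geq2$, the filled Julia set $K_n$ consists of the points with bounded orbit under $P_n$, and $J_n=\partial K_n$ is the Julia set. Upper and lower limits of sets are recalled at the start of Section~\ref{sec:3}.

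Two further objects occur in the statement of the earlier result, where $S$ is non-polar. The first is the Green's function $g_\Om$ with pole at infinity. It is subharmonic on $\C$ and vanishes on $K$ outside a polar set. The second is the set $E_\mu$ of points of $S$ at which the minimal carrier Green's function $g_\mu$ of Stahl and Totik \cite{ST} is positive.

\begin{thm}[{\cite[Theorem 1.3]{CHPP}}]
\label{thm:old}
Suppose that $S$ is non-polar and that $\limsup_{n\to\infty}\ga_n^{1/n}<\infty$. For $\eps>0$, let $V_\eps=\{z\in\C \,|\, g_\Om(z)\geq\eps\}$. Then
\begin{enumerate}
\item[(i)] $\displaystyle\limsup_{n\to\infty}K_n\subseteq\Co(K)$, and $\displaystyle\lim_{n\to\infty}\Cpct(V_\eps\cap K_n)=0$ for every $\eps>0$;
\item[(ii)] $\displaystyle\overline{J\sm E_\mu}\subseteq\liminf_{n\to\infty}J_n$.
\end{enumerate}
\end{thm}

Our argument uses neither the two hypotheses nor the set $E_\mu$, so we prove the theorem in the following stronger form.

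\begin{thm}
\label{thm:main}
Let $\mu$ be any Borel probability measure on $\C$ with compact infinite support.
\begin{enumerate}
\item[(i)] The filled Julia sets satisfy
\[
\limsup_{n\to\infty}K_n\subseteq\Co(K),
\]
and for every closed set $V\subseteq\C$ such that $V\cap K$ is polar,
\[
\lim_{n\to\infty}\Cpct(V\cap K_n)=0.
\]
\item[(ii)] The Julia sets satisfy
\[
J\subseteq\liminf_{n\to\infty}J_n.
\]
\end{enumerate}
\end{thm}

This contains Theorem~\ref{thm:old}. Indeed, $V_\eps$ is closed because $g_\Om$ is upper semicontinuous, $V_\eps\cap K$ is polar, and $\overline{J\sm E_\mu}\subseteq J$.

The proof in \cite{CHPP} is the only earlier proof of Theorem~\ref{thm:old} that we know. It starts from the $n$-th root bounds of \cite[Theorem 1.1.4]{ST}: an upper bound in terms of $g_\mu$, a lower bound outside $\Co(K)$, and a lower bound in capacity on $\Om$. These are transferred to the Green's function of $\C\sm K_n$ by a uniform comparison with $\frac1n\log^+|P_n|$, which is where the hypothesis on $\ga_n$ enters. Harnack's inequality then gives (ii). Later papers treat the measures of maximal entropy \cite{PU}, Chebyshev polynomials \cite{CHPP2} and asymptotically minimal polynomials \cite{BE}.

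The simplification comes from the fact that no rate of growth is needed. It suffices to know that, along subsequences, $P_n\to\infty$ on $\Om$ outside a countable set, and this follows from Bessel's inequality. Part (i) is then almost immediate. For (ii), if a disc centred on $J$ misses the Julia sets, Montel's theorem spreads the divergence over that disc, which is impossible since $\int|P_n|^2\,d\mu=1$. The complete proof occupies Sections~\ref{sec:2} and~\ref{sec:3}, where the borrowed ideas are credited in Remarks~\ref{rem:credit1} and~\ref{rem:credit2}. Section~\ref{sec:4} records two by-products.

\section{Cauchy transforms and dynamical preparations}
\label{sec:2}

From dynamics we need only the most basic properties of $K_n$. It is compact, $z\in K_n$ if and only if $P_n(z)\in K_n$, and $K_n$ contains the fixed points of $P_n$. In particular, $K_n$ is non-empty. The open disc with centre $a$ and radius $r$ is written $\D(a,r)$.

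We use both of Montel's theorems on sequences of holomorphic functions in a domain. If the sequence is locally bounded, then a subsequence converges locally uniformly. If all the functions omit the values $0$ and $1$, then a subsequence converges locally uniformly either to a holomorphic function or to $\infty$ (see, e.g., \cite[\S3]{Milnor}).

For $z\in\Om$, define
\[
Q_n(z)=\int\frac{\overline{P_n(w)}}{z-w}\,d\mu(w),
\qquad
F_n(z)=\int\frac{|P_n(w)|^2}{z-w}\,d\mu(w).
\]
These functions are holomorphic on $\Om$. As $\int|P_n|\,d\mu\leq1=\int|P_n|^2\,d\mu$, both are bounded in modulus by $1/\dist(z,K)$, where $\dist$ is Euclidean distance. The quotient $(P_n(z)-P_n(w))/(z-w)$ is a polynomial in $w$ of degree less than $n$. Hence it is orthogonal to $P_n$, which says precisely that
\begin{equation}
\label{eq:identity}
P_n(z)\,Q_n(z)=F_n(z),\qquad z\in\Om.
\end{equation}
If $z\notin\Co(K)$, a line separates $z$ from $K$, so there is a $\lambda$ with $|\lambda|=1$ and $\operatorname{Re}(\lambda(z-w))>0$ for all $w\in K$. Since $|P_n|^2\,d\mu$ is a probability measure on $K$,
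\begin{equation}
\label{eq:lower}
\inf_n|F_n(z)|\;\geq\;\min_{w\in K}\,\operatorname{Re}\frac{1}{\lambda(z-w)}\;>\;0,
\qquad z\notin\Co(K).
\end{equation}

\begin{lemma}
\label{lem:radius}
There is an $R>0$ such that $|z|\leq R$ and $|P_n(z)|\leq R$ whenever $n\geq2$ and $z\in K_n$.
\end{lemma}
{\it Proof.}
Take $r$ with $K\subset\D(0,r)$. By \eqref{eq:identity} and \eqref{eq:lower}, the zeros of $P_n$ lie in $\Co(K)\subset\D(0,r)$. Factoring $P_n$, we get $1\leq\max_S|P_n|\leq\ga_n(2r)^n$. For $|z|\geq R:=\max\{4r,32r^2\}$ and $n\geq2$, the same factorization gives
\[
|P_n(z)|\geq\ga_n\Bigl(\frac{|z|}{2}\Bigr)^n
\geq\Bigl(\frac{|z|}{4r}\Bigr)^n
\geq\Bigl(\frac{|z|}{4r}\Bigr)^2\geq2|z|.
\]
Such points have unbounded orbits, so $P_n(K_n)\subseteq K_n\subset\D(0,R)$.
\hfill$\square$

\begin{prop}
\label{prop:key}
For every subsequence of $\{P_n\}$ there are a further subsequence and a compact set $L$ such that
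\[
K\subseteq L\subseteq\Co(K),\qquad L\sm K\ \text{is at most countable},
\]
and $P_n\to\infty$ locally uniformly on $\C\sm L$ along the further subsequence.
\end{prop}
{\it Proof.}
By local boundedness, we may pass to a subsequence along which $Q_n\to Q$ and $F_n\to F$ locally uniformly on $\Om$. For fixed $z\in\Om$, the numbers $Q_n(z)$ are the Fourier coefficients of the function $w\mapsto1/(z-w)$ in $L^2(\mu)$ with respect to the orthonormal system $\{P_n\}$. Thus $Q\equiv0$ by Bessel's inequality.

By \eqref{eq:lower}, the zero set $Z$ of $F$ is contained in $\Co(K)$. In particular $F\not\equiv0$, and since $\Om$ is connected, $Z$ is at most countable. Put $L=K\cup Z$. Its complement $\Om\sm Z$ is open, and there \eqref{eq:identity} gives $1/P_n=Q_n/F_n\to0$ locally uniformly.
\hfill$\square$

\begin{rem}
\label{rem:credit1}
The $Q_n$ are the classical functions of the second kind. For general measures in the plane, \eqref{eq:identity} was used by Saff \cite{Saff} and Simanek \cite{Simanek} to study ratios of polynomials. The bound \eqref{eq:lower} is \cite[Lemma 2.1]{Simanek}, and the limit functions $F$ and their zeros are considered at the end of Section~3 of that paper. That the zeros of $P_n$ lie in $\Co(K)$ is Fej\'er's theorem \cite{Fejer}. Lemma~\ref{lem:radius} is a cruder form of \cite[Lemma 2.2]{CHPP}, which was deduced from the $n$-th root bounds.
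\end{rem}

\section{Locating the limits of $K_n$ and $J_n$}
\label{sec:3}

We now prove Theorem~\ref{thm:main}. For a uniformly bounded sequence of non-empty compact sets $A_n\subset\C$, the lower and upper limits are
\begin{align*}
\liminf_{n\to\infty}A_n&=\{z \,|\, \dist(z,A_n)\to0\},\\
\limsup_{n\to\infty}A_n&=\{z \,|\, \dist(z,A_n)\to0\text{ along a subsequence}\}.
\end{align*}
They coincide exactly when $\{A_n\}$ converges in the Hausdorff distance.

Capacity appears only in the second half of (i), through three standard properties. It is monotone; it is continuous along decreasing sequences of compact sets \cite[Theorem 5.1.3]{Ransford}; and a countable union of Borel polar sets is polar, that is, of capacity zero \cite[Corollary 3.2.5]{Ransford}. Throughout, $R$ is the constant of Lemma~\ref{lem:radius}.

\bigskip

{\it Proof of Theorem \ref{thm:main}(i).}
Given any subsequence, choose a further subsequence and a set $L$ as in Proposition~\ref{prop:key}. Let $\de>0$. For all large $n$ in the further subsequence, $|P_n|>R$ on the compact set $\{z \,|\, |z|\leq R,\ \dist(z,L)\geq\de\}$. For these $n$, Lemma~\ref{lem:radius} gives
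\begin{equation}
\label{eq:trap}
K_n\subseteq L_\de:=\{z \,|\, \dist(z,L)\leq\de\}.
\end{equation}

If $z\in\limsup K_n$, apply this to a subsequence along which $\dist(z,K_n)\to0$. Then $z\in L_\de$ for every $\de>0$, so $z\in L\subseteq\Co(K)$.

Next, apply it to a subsequence along which $\Cpct(V\cap K_n)$ tends to its upper limit. The compact sets $V\cap L_\de$ decrease to $V\cap L$ as $\de\searrow0$, so
\[
\limsup_{n\to\infty}\,\Cpct(V\cap K_n)\leq\lim_{\de\searrow0}\Cpct(V\cap L_\de)=\Cpct(V\cap L).
\]
The last term is zero, because $V\cap L$ consists of the polar set $V\cap K$ and at most countably many other points.
\hfill$\square$

\bigskip

{\it Proof of Theorem \ref{thm:main}(ii).}
Let $z_0\in J$, and assume that some disc $D=\D(z_0,2\de)$ misses $J_n$ for all $n$ in a subsequence. Pass to a further subsequence as in Proposition~\ref{prop:key}. The open set $D\cap\Om$ is non-empty, hence uncountable, so it contains a point $w$ with $P_n(w)\to\infty$. By Lemma~\ref{lem:radius}, $w\notin K_n$ for large $n$. As $D$ is connected and misses $\partial K_n$, it follows that $D\cap K_n=\emptyset$ for these $n$.

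Pick any $a_n\in K_n$ and consider the holomorphic functions
\begin{equation}
\label{eq:quotient}
f_n(z)=\frac{P_n(z)-a_n}{z-a_n},\qquad z\in D.
\end{equation}
If $f_n(z)=0$, then $P_n(z)=a_n$, and if $f_n(z)=1$, then $P_n(z)=z$. Either equation would put $z$ in $K_n$, so $f_n$ omits $0$ and $1$ on $D$. Moreover, $f_n(w)\to\infty$, because $|a_n|\leq R$. By Montel's theorem, a subsequence of $\{f_n\}$ therefore tends to $\infty$ uniformly on $D'=\D(z_0,\de)$.

On $D'$ we have $|z-a_n|\geq\de$, and hence $|P_n|\geq\de|f_n|-R$. Also $\mu(D')>0$, since $z_0\in S$. Along the last subsequence we thus obtain
\[
1=\int|P_n|^2\,d\mu\geq\mu(D')\,\inf_{D'}|P_n|^2\longrightarrow\infty,
\]
which is absurd. Hence $\dist(z_0,J_n)\to0$.
\hfill$\square$

\begin{rem}
\label{rem:credit2}
The first step in (ii), showing that a disc which misses $J_n$ must miss $K_n$, follows the plan of \cite{CHPP}. Applying Montel's theorem to a quotient like \eqref{eq:quotient} is the device by which Fatou showed that every point of a Julia set is a limit of periodic points; see \cite[\S14]{Milnor}. There it is used for the iterates of one map, and here for a sequence of different maps.
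\end{rem}

\section{Results for convex sets and for Chebyshev polynomials}
\label{sec:4}

Combining the two parts of Theorem~\ref{thm:main} removes the assumption of $n$-th root regularity from \cite[Proposition 4.3]{CHPP}.

\begin{cor}
If $K$ is convex, then
\[
J\subseteq\liminf_{n\to\infty}J_n\subseteq\limsup_{n\to\infty}K_n\subseteq K.
\]
In particular, if $S$ is a line segment, then both $J_n$ and $K_n$ converge to $S$ in the Hausdorff distance.
\end{cor}

This applies, for example, to a purely atomic measure with support $[-1,1]$. Such a measure is carried by a polar set, so $g_\mu\equiv\infty$ and the set $J\sm E_\mu$ of Theorem~\ref{thm:old} is empty.

The method also works for the supremum norm. Let $S$ be an infinite compact set, with $\Om$, $K$ and $J$ as before, and let $T_n$ be the monic polynomial of degree $n$ with least supremum norm $\|T_n\|_S$.

\begin{prop}
\label{prop:cheb}
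Both parts of Theorem~\ref{thm:main} hold for $P_n=T_n/\|T_n\|_S$. Moreover, if $K_\infty$ is the Hausdorff limit of a subsequence of $\{K_n\}$, then $K_\infty\sm K$ is at most countable.
\end{prop}
{\it Proof.}
In $C(S)$, the distance from $P_n$ to the polynomials of degree less than $n$ is $1$. By the Hahn--Banach and Riesz theorems, there is a complex measure $\sigma_n$ on $S$ of total variation $1$ which annihilates those polynomials and satisfies $\int P_n\,d\sigma_n=1$. Then $P_n\,d\sigma_n$ has mass $1$ and total variation at most $1$, so it is a probability measure.

Define $Q_n$ and $F_n$ with $d\sigma_n$ in place of $\overline{P_n}\,d\mu$. The bound $1/\dist(z,K)$, the relations \eqref{eq:identity} and \eqref{eq:lower}, and Lemma~\ref{lem:radius} follow as before. The measure $\mu$ was used in only two other places. The first was Bessel's inequality. Instead, for $z\in\Om$ and $\eps>0$, Runge's theorem gives a polynomial $q$ with $|1/(z-w)-q(w)|\leq\eps$ for $w\in K$. Then $|Q_n(z)|\leq\eps$ for $n>\deg q$, so again $Q\equiv0$. The second was the final step of (ii), where $\inf_{D'}|P_n|\to\infty$ now contradicts $|P_n(z_0)|\leq1$.

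Finally, \eqref{eq:trap} applied to a subsequence converging to $K_\infty$ gives $K_\infty\subseteq L$.
\hfill$\square$

\begin{rem}
For non-polar $S$, it was conjectured in \cite{CHPP2} (arXiv version, after Theorem 1.1) that $K_\infty$ exceeds the given set only by a polar set, and it was noted that $J\subseteq\liminf J_n$ would follow. Proposition~\ref{prop:cheb} confirms both statements, with the given set understood as filled in. The filling is necessary, since for the unit circle every $K_n$ is the closed unit disc.
\end{rem}

\end{document}
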